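\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\renewcommand{\theta}{\vartheta}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\BN}{\operatorname{BN}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Rasmussen invariants of Whitehead doubles and non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewark and Zibrowius showed that a concordance homomorphism $\theta_2$ governs the $\F_2$-Rasmussen invariants of satellites with wrapping number two and winding number zero. We prove a sharp inequality for $\theta_2$ that holds for all surfaces in the four-ball, including non-orientable ones. It determines, up to a bounded error, how $\theta_2$ transforms under every satellite operation. We also compute $\theta_2$ for all algebraic knots, which confirms their conjecture on torus knots in characteristic two.
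\end{abstract}

\maketitle

\section{Main results}

This article relates Rasmussen invariants of satellites to the non-orientable surfaces bounded by the companion. The link between the two is the invariant $\theta_2$ of Lewark and Zibrowius \cite{LZ}.

\begin{theorem}\label{thm:surface}
Let $\Sigma\subset S^3\times[0,1]$ be a connected smooth cobordism, orientable or not, from a knot $K_0$ to a knot $K_1$. Then
\[
|\theta_2(K_1)-\theta_2(K_0)+e(\Sigma)|\le -2\chi(\Sigma).
\]
In particular, if $K$ bounds a connected surface $S\subset B^4$, then $|\theta_2(K)+e(S)|\le 2b_1(S)$.
\end{theorem}

\begin{theorem}\label{thm:satellite}
For every pattern $P$, of any wrapping number and of winding number $w$, there is a constant $C_P$ such that
\[
|\theta_2(P_t(K))-\eps(w)\,\theta_2(K)-r(w)\,t|\le C_P
\]
for all knots $K$ and all $t\in\Z$. For each $K$, the equality $\theta_2(P_{t+1}(K))=\theta_2(P_t(K))+r(w)$ holds for all but at most $2C_P$ values of $t$.
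\end{theorem}

\begin{theorem}\label{thm:torus}
Let $p$ and $q$ be coprime positive integers. Then
\[
\theta_2(T_{p+q,q})=\theta_2(T_{p,q})+r(q).
\]
For every knot $K$,
\[
\theta_2(K_{p,q})\ge\theta_2(T_{p,q})+\eps(p)\,\theta_2(K).
\]
Equality holds if $K_{p,q}$ is an algebraic knot, and also if $p$ is even and $q/p$ is sufficiently large.
\end{theorem}

Here $e$ is the normal Euler number, $\eps(w)\in\{0,1\}$ is the parity of $w$, and $r(w)=w^2-\eps(w)$. The pattern $P_t$ is $P$ with $t$ right-handed full twists, and $K_{p,q}$ is the cable that winds $p$ times along $K$. We write $s_2$ for the Rasmussen invariant over $\F_2$, $U$ for the unknot, and $W^\pm$ for the two Whitehead patterns. The integer $\theta_2(K)$ is the least $t$ with $s_2(W^+_t(K))=0$. By \cite[Theorem~1.1]{LZ},
\begin{equation}\label{eq:LZ}
s_2(Q(K))=s_2(Q_{-\theta_2(K)}(U))
\end{equation}
for every pattern $Q$ of wrapping number two and winding number zero.

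Formula \eqref{eq:LZ} leaves one to find $\theta_2(K)$. It was known for small knots by computer \cite{LZ,Sc}, and otherwise through inequalities for Legendrian representatives, connected sums and twists \cite{LN,Pa,LZ}. Theorem~\ref{thm:satellite} extends the scope of \eqref{eq:LZ}, up to a bounded number of twists, to all composite patterns $Q\circ P$. The outcome is unlike that for the Ozsv\'ath--Szab\'o invariant $\tau$, where the contribution of the companion is multiplied by $w$. For $\theta_2$, only the parity of $w$ matters. The recursion in Theorem~\ref{thm:torus} was conjectured in \cite[Section~7.3]{LZ}.

\subsection*{The proofs in outline}
Two facts about Bar-Natan homology go into the theorems.

\begin{proposition}\label{prop:twostrand}
For all $N\ge4$, we have $\theta_2(T_{2,2N+1})\ge4N$.
\end{proposition}

\begin{proposition}\label{prop:twist}
If $J$ arises from $K$ by a right-handed $h$-homologous twist, then $\theta_2(J)\le\theta_2(K)+r(h)$.
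\end{proposition}

A non-orientable band move is a band sum with the boundary of a M\"obius band. In a Whitehead double, four strands with algebraic count zero run along that band. Such a bundle can be unknotted and unlinked from everything else by twists that do not increase $s_2$, at the price of twisting the band many times. This reduces Theorem~\ref{thm:surface} to Proposition~\ref{prop:twostrand}. For the latter, we show that the relevant Rasmussen invariant is constant for $N\ge4$, and we take its value at $N=4$ from \cite{LZ}.

For even $h$, Proposition~\ref{prop:twist} is a direct consequence of known inequalities. For odd $h$, we gain one unit from a chain map of homological degree two, whose effect we detect in Hochschild cohomology. That unit is what makes the upper and lower bounds for torus knots meet.

\section{Complementary results and speculations}

\subsection{Geometric applications}
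Let $\gamma_4$ denote the smooth non-orientable four-genus, $g_4$ the slice genus and $\sigma$ the signature.

\begin{corollary}\label{cor:genus}
Every knot $K$ satisfies $|\theta_2(K)|\le4g_4(K)$ and $|\theta_2(K)+2\sigma(K)|\le4\gamma_4(K)$. If $K$ is alternating, then $\theta_2(K)=-2\sigma(K)$.
\end{corollary}

\begin{proof}
Orientable surfaces have $e=0$, which gives the first bound. For the second, combine Theorem~\ref{thm:surface} with the inequality $|2\sigma(K)-e(S)|\le2b_1(S)$ of \cite{GL}. The two checkerboard surfaces of a reduced alternating diagram are definite, with opposite signs. So by \cite{GL} they satisfy $2\sigma(K)=e(S)+2b_1(S)$ and $2\sigma(K)=e(S)-2b_1(S)$, respectively. By Theorem~\ref{thm:surface}, the first gives $\theta_2+2\sigma\ge0$ and the second gives $\theta_2+2\sigma\le0$.
\end{proof}

The first and last statements were proposed in \cite[Sections~2.8 and~7.2]{LZ}. Our next application concerns Problem~1.38 in Kirby's list \cite{Ki}, which asks whether only slice knots have slice Whitehead doubles. The invariant $\tau$ obstructs sliceness of $W^+(J)$ precisely when $\tau(J)>0$ \cite{He}.

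\begin{corollary}
Suppose that $J$ bounds a connected surface $S\subset B^4$ with $e(S)<-2b_1(S)$, or that $J=K_{p,q}$ for an arbitrary knot $K$, with $p\geq2$ even and $q\ge3$. Then $s_2(W^+(J))=2$. In particular, $W^+(J)$ has infinite order in the smooth concordance group.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:surface} and~\ref{thm:torus}, respectively, give $\theta_2(J)>0$.
\end{proof}

For fixed $p$ and $q$, the value $\tau(K_{p,q})$ is negative once $\tau(K)$ is sufficiently negative. So $\tau$ misses infinitely many of these examples.

\subsection{Comparison with other invariants}
Lower bounds for $\gamma_4$ that involve the Euler number in this way go back to Batson \cite{Bat}. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} showed that their invariant $-4\upsilon$ satisfies the inequality of Theorem~\ref{thm:surface}. Ballinger \cite{Bal} extracted an invariant with the same behaviour from the $E(-1)$ spectral sequence on Khovanov homology. Neither construction involves satellites, and we use neither of them.

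By Corollary~\ref{cor:genus}, Theorem~\ref{thm:torus} and the recursion of Feller and Krcatovich \cite{FK}, we have $\theta_2=-4\upsilon$ for alternating knots and for torus knots. We do not know a knot for which the two differ.

\begin{question}
Up to normalisation, is $\theta_2$ the version over $\F_2$ of Ballinger's invariant?
\end{question}

\subsection{What remains open}
Theorem~\ref{thm:satellite} is not an exact formula, and we do not know whether $\theta_2(K)$ determines $\theta_2(P(K))$. The conjecture of \cite{LZ} that $\theta_2$ is always divisible by four follows from our results for alternating and algebraic knots, but not in general.

Our theorems concern characteristic two only. For Theorem~\ref{thm:surface} this is unavoidable. The analogous invariant $\theta_0$ takes the value $12$ on $T_{2,9}$ \cite[Section~7.3]{LZ}, and this knot bounds a M\"obius band with $e=-18$.

\subsection{Structure of the paper}
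Section~\ref{sec:basic} fixes conventions and lists results that we quote. Section~\ref{sec:geom} deduces the theorems from the two propositions and uses no homological algebra. Section~\ref{sec:review} reviews the complexes of full twists, and Section~\ref{sec:heart} proves the propositions.

\section{Basic facts about surfaces, twists and Rasmussen invariants}\label{sec:basic}

\subsection{Surfaces}
A framing of a knot is recorded as the linking number with its push-off. Let $\Sigma$ be a connected cobordism from $K_0$ to $K_1$. Choose a nowhere vanishing normal vector field on $\Sigma$, and let $f_i$ be the framing it induces on $K_i$. The \emph{normal Euler number} $e(\Sigma)=f_0-f_1$ is independent of this choice. It is additive under stacking, vanishes for orientable $\Sigma$, and changes sign under mirroring.

A surface in $B^4$ is treated as a cobordism from the unknot by removing a small ball. The standard M\"obius band with boundary $T_{2,k}$ induces the framing $2k$, so it has $e=-2k$.

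\begin{lemma}[cf.\ \cite{Ka,OSS}]\label{lem:normal}
Up to isotopy, a connected non-orientable cobordism $\Sigma$ between knots consists of a concordance, then $-\chi(\Sigma)$ non-orientable band moves between knots, and then another concordance.
\end{lemma}

\begin{proof}
Arrange $\Sigma$ as births, then disjoint bands, then deaths. The bands may be attached in any order. Attach first a minimal set of bands that joins the new circles to $K_0$. Together with the births, these form a concordance. Do the same from the other end. What is left is a non-orientable cobordism between two knots that consists of bands only. By the classification of surfaces, band slides turn it into a sequence of crosscaps.
\end{proof}

\subsection{Twists}
Let a disc in $S^3$ meet a knot $K$ transversely, with algebraic intersection number $\pm h$. Inserting a right-handed full twist into the strands through the disc is a \emph{right-handed $h$-homologous twist}. It turns a framing $f$ into the framing $f+h^2$.

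Every crossing change can be carried out by a right-handed twist on two strands. Indeed, of the two discs that encircle a crossing, one effects the change by a right-handed twist and the other by a left-handed twist.

\begin{theorem}[{Ren \cite[Corollary~1.4]{Re}}]\label{thm:adj}
If the knot $J$ arises from $K$ by a right-handed $h$-homologous twist, then $s_2(J)\le s_2(K)+h^2-|h|$.
\end{theorem}

In characteristic different from two, the case $h=0$ is due to \cite{MMSW}. We need only $|h|\le1$, where the theorem says that $s_2$ does not increase.

\begin{theorem}[{Lewark--Zibrowius \cite[Theorem~1.2 and Sections~2.1, 7.3]{LZ}}]\label{thm:LZ}\leavevmode
\begin{enumerate}
\item[(a)] $\theta_2$ is a homomorphism from the smooth concordance group to $\Z$.
\item[(b)] $s_2(W^+_t(K))$ is $2$ for $t<\theta_2(K)$, and $0$ otherwise.
\item[(c)] $s_2(W^-_t(K))$ is $0$ for $t\le\theta_2(K)$, and $-2$ otherwise.
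\item[(d)] $\theta_2(T_{2,9})=16$.
\end{enumerate}
\end{theorem}

Part (d) was obtained by computer. It is the only machine calculation on which our proofs depend.

\section{Geometric proofs of the main theorems}\label{sec:geom}

Throughout this section we assume Propositions~\ref{prop:twostrand} and~\ref{prop:twist}.

\subsection{M\"obius bands}

\begin{lemma}\label{lem:band}
Let the knot $K_1$ arise from the knot $K_0$ by a non-orientable band move with trace $\Sigma$. Then $\theta_2(K_1)\ge\theta_2(K_0)-e(\Sigma)-2$.
\end{lemma}

\begin{proof}
Slide one foot of the band along $K_0$ until it is next to the other. Then $\Sigma$ is the union of $K_0\times[0,1]$, a M\"obius band $\mathcal M\subset S^3\smallsetminus K_0$, and a band $b$ that joins the two. So $K_1$ is a band sum of $K_0$ and $\partial\mathcal M$.

Give $K_0$ the framing $f=\theta_2(K_0)-3$, give $\partial\mathcal M$ the framing induced by $\mathcal M$, and extend these over $b$. By the definition of $e$, the resulting framing of $K_1$ is $f-e(\Sigma)$. Let
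\[
Y=W^+_{f-e(\Sigma)}(K_1),
\]
with the clasp placed on $K_0$. Let $V$ be a thin solid torus around $\mathcal M$. Away from $b$, a meridional disc of $V$ meets $Y$ in four points, with algebraic count zero. We allow three operations on $Y$, all performed away from $b$ and the clasp.
\begin{enumerate}
\item Insert a right-handed full twist into $V$. This is a $0$-homologous twist.
\item Change a crossing of $V$ with itself by a right-handed twist. This twist is again $0$-homologous.
\item Pass a single strand of $Y$ through $V$, by a right-handed twist on that strand and $V$ together. This twist is $1$-homologous.
\end{enumerate}
By Theorem~\ref{thm:adj}, none of them increases $s_2$. Each of them adds some full twists to $V$, but $V$ still contains a M\"obius band whose boundary is doubled with the surface framing.

Applying (3) in turn to the two strands of $Y$ that follow $K_0$ changes a crossing between $V$ and $K_0$. It leaves the framed knot $K_0$ as it was, because the two strands are never twisted around each other.

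Using (2) and (3), we make $V$ unknotted and split from $K_0$. Using (1), we then arrange that $\partial\mathcal M=T_{2,2N+1}$ with $N\ge4$. Its surface framing is $4N+2$. So $Y$ has become $W^+_{f+4N+2}(K')$, where $K'$ is a band sum of the split link $K_0\sqcup T_{2,2N+1}$. Such a band sum is concordant to the connected sum \cite{Mi}. By Theorem~\ref{thm:LZ}(a) and Proposition~\ref{prop:twostrand},
\[
\theta_2(K')\ge\theta_2(K_0)+4N=f+4N+3.
\]
Hence $s_2(Y)\ge s_2(W^+_{f+4N+2}(K'))=2$, and therefore $\theta_2(K_1)\ge f-e(\Sigma)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
For non-orientable $\Sigma$, Lemmas~\ref{lem:normal} and~\ref{lem:band} and concordance invariance give
\begin{equation}\label{eq:half}
\theta_2(K_1)-\theta_2(K_0)+e(\Sigma)\ge2\chi(\Sigma).
\end{equation}
If $\Sigma$ is orientable, attach a trivial crosscap with $e=-2$. This lowers both sides of \eqref{eq:half} by two, so \eqref{eq:half} holds for $\Sigma$ as well. Applying \eqref{eq:half} to the mirror image of $\Sigma$ gives the opposite bound.
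\end{proof}

\subsection{Arbitrary patterns}

\begin{proof}[Proof of Theorem~\ref{thm:satellite}]
Let $P'$ be the core of the solid torus if $w$ is odd, and a small unknot if $w$ is even. Since $P$ and $P'$ are homologous modulo two, there is a connected cobordism $S\subset S^1\times D^2\times[0,1]$ from $P'$ to $P$. Fix a nowhere vanishing normal field on $S$. Let $a'$ and $a$ be the framings that it induces on $P'(U)$ and $P(U)$.

Now tie the solid torus into $K$ with $t$ twists. The two framings become $a'+\eps(w)t$ and $a+w^2t$. So $S$ becomes a cobordism with Euler number $a'-a-r(w)t$, which starts at $K$ if $w$ is odd and at $U$ if $w$ is even. Theorem~\ref{thm:surface} gives the first claim with $C_P=|a-a'|-2\chi(S)$.

The knot $P_{t+1}(K)$ arises from $P_t(K)$ by a right-handed $w$-homologous twist. By Proposition~\ref{prop:twist}, the integer $\theta_2(P_t(K))-r(w)t$ is therefore non-increasing in $t$. It stays in an interval of length $2C_P$, so it drops at most $2C_P$ times.
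\end{proof}

\subsection{Torus knots and cables}
We use the pinch moves of \cite{Bat,JV}. Every coprime pair $(p,q)$ of non-negative integers is obtained from $(1,0)$ or $(0,1)$ by the shears $(p,q)\mapsto(p+q,q)$ and $(p,q)\mapsto(p,p+q)$. Define $\Theta(p,q)$ by $\Theta(1,0)=\Theta(0,1)=0$ and
\[
\Theta(p+q,q)=\Theta(p,q)+r(q),\qquad\Theta(p,p+q)=\Theta(p,q)+r(p).
\]
In particular, $\Theta(1,1)=0$. Put $d(p,q)=pq-\Theta(p,q)$. A shear increases $d$ by the parity of the coordinate that it fixes.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The two shears are right-handed twists of torus knots, which are $q$- and $p$-homologous, respectively. So Proposition~\ref{prop:twist} gives $\theta_2(T_{p,q})\le\Theta(p,q)$.

Next we show, for every knot $K$ and by induction on $p+q$, that
\begin{equation}\label{eq:lower}
\theta_2(K_{p,q})\ge\Theta(p,q)+\eps(p)\,\theta_2(K).
\end{equation}
This is an equality for $(1,0)$, $(0,1)$ and $(1,1)$. Any other pair is $(p,q)=g(2,1)$ or $g(1,2)$ for a product $g$ of shears. Let $(p',q')$ be $g(0,1)$ or $g(1,0)$, respectively. Then $p'+q'<p+q$.

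The two pairs are congruent modulo two at every stage of applying $g$. As $d(2,1)=d(1,2)=2$, it follows that $d(p,q)=d(p',q')+2$.

On a torus, the curves of classes $(2,1)$ and $(0,1)$ are related by a non-orientable band move within the torus. Applying $g$ and interchanging coordinates if necessary, so are $(p,q)$ and $(p',q')$. Perform this move on the boundary of a tubular neighbourhood of $K$. The normal field of the torus induces the framings $p'q'$ and $pq$, so the Euler number of the move is $p'q'-pq$. Lemma~\ref{lem:band} gives
\[
\theta_2(K_{p,q})-\theta_2(K_{p',q'})\ge pq-p'q'-2=\Theta(p,q)-\Theta(p',q').
\]
Since $\eps(p')=\eps(p)$, this proves \eqref{eq:lower}. Taking $K=U$ shows that $\theta_2(T_{p,q})=\Theta(p,q)$. The first two claims follow.

For the cases of equality, suppose that $K$ arises from $U$ by right-handed twists that are $h_i$-homologous, and put $m=\sum h_i^2$. Every knot does, by crossing changes. If $q>pm$, the same twists take $T_{p,q-pm}$ to $K_{p,q}$, and they are now $ph_i$-homologous. Since $r(ph)=h^2r(p)+\eps(p)r(h)$, Proposition~\ref{prop:twist} gives
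\begin{equation}\label{eq:upper}
\theta_2(K_{p,q})\le\Theta(p,q-pm)+\sum r(ph_i)=\Theta(p,q)+\eps(p)\sum r(h_i).
\end{equation}
This settles the case of even $p$.

Call $K$ \emph{$m$-sharp} if the twists can be chosen with $\sum h_i^2=m$ and $\sum r(h_i)=\theta_2(K)$. The shears show that $T_{p,q}$ is $pq$-sharp. If $K$ is $m$-sharp and $q>pm$, then \eqref{eq:lower} and \eqref{eq:upper} agree, and $K_{p,q}$ is $pq$-sharp. Algebraic knots are the iterated cables of $U$ whose successive positive cabling parameters satisfy $q_{i+1}>p_{i+1}p_iq_i$ \cite{EN}. So equality holds for them by induction.
\end{proof}

\section{Review of Bar-Natan complexes of full twists}\label{sec:review}

We work with Bar-Natan's complexes \cite{BN} of dotted cobordisms, for the Frobenius algebra $A=R[X]/(X^2+HX)$ over $R=\F_2[H]$. Both $H$ and $X$ have quantum degree $-2$. Bidegrees are written with the homological degree first. We denote unreduced Bar-Natan homology by $\BN$. Setting $H=0$ in the complex gives Khovanov homology $\Kh$ over $\F_2$.

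We use the following standard facts \cite{Ra,LS}. For a knot $K$, the quotient of $\BN(K)$ by its torsion is free on two generators, in bidegrees $(0,s_2(K)\pm1)$. After inverting $H$, the homology of a link has a basis of Lee classes, one for each orientation. A connected orientable cobordism induces a map of quantum degree $\chi$. It sends a Lee class to a non-zero multiple of the corresponding Lee class if the orientation extends over the cobordism, and to zero if not. Finally, moving a dot across a crossing changes $X$ to $X+H$, up to homotopy.

All tangles below have an even number of ends at the top and at the bottom, oriented alternately. We use the same symbol for a tangle and its complex, and write composition as juxtaposition. The closure of $T$ is $\widehat T$. Let $\one_n$, or just $\one$, be the identity tangle on $2n$ strands. Then
\[
\Hom(\one_n,T)\cong\BN(\widehat T),
\]
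where $\Hom$ denotes homotopy classes of chain maps of all bidegrees. A class of quantum degree $j$ corresponds to a map of quantum degree $j-2n$.

Let $F_n$ be the right-handed full twist on $2n$ strands, and let $E$ be the cup-cap tangle on two strands. Omitting quantum shifts, for $k\geq1$,
\begin{equation}\label{eq:twists}
F_1^{k}\simeq[\one\to E\to\dots\to E],\qquad F_1^{-1}\simeq[E\to E\to\one].
\end{equation}
These complexes lie in homological degrees $-2k,\dots,0$ and $0,1,2$, respectively. If $\cup$ is a cup that joins two adjacent strands, then $F_n^{\pm1}\cup\simeq\cup F_{n-1}^{\pm1}$, with no shift in degree.

Let $L_n$ be the closure of $F_n^{-1}$. Ren's result on the torus links $T_{2n,2n}$ reads as follows after mirroring, changing orientations and reducing modulo two.

\begin{theorem}[{Ren \cite[Theorem~2.1(1) and Corollary~2.2]{Re}}]\label{thm:ren}
Let $0\le k\le n$, $h=2k^2$ and $j=2n+2k(k+1)$.
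\begin{enumerate}
\item[(a)] $\Kh(L_n)$ vanishes in negative homological degrees.
\item[(b)] $\Kh^{h,j}(L_n)\cong\F_2$, and $\Kh^{h,j'}(L_n)=\Kh^{h+1,j'}(L_n)=0$ for $j'>j$.
\item[(c)] If $k<n$, the saddle between two adjacent strands induces an isomorphism $\Kh^{h,j}(L_n)\to\Kh^{h,j-1}(L_{n-1}\sqcup U)$.
\end{enumerate}
\end{theorem}

The maps in the next lemma are instances of the eigenmaps of the full twist studied by Elias and Hogancamp \cite{EH}.

\begin{lemma}\label{lem:eigen}
For $k\in\{0,1\}$ and $n\ge k$, there are maps $\alpha_k\in\Hom(\one_n,F_n^{-1})$ of bidegree $(2k,4k)$ with the following properties.
\begin{enumerate}
\item[(a)] For $n=k=0$, the map is the identity. For $n=k=1$, it is the inclusion of the term $\one$ in \eqref{eq:twists}.
\item[(b)] For $n>k$ and every cup, $\alpha_k\cup=\cup\alpha_k$ under the equivalence $F_n^{-1}\cup\simeq\cup F_{n-1}^{-1}$.
\end{enumerate}
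\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ren}(b) and the long exact sequence for multiplication by $H$, the map $\BN^{h,j}(L_n)\to\Kh^{h,j}(L_n)\cong\F_2$ is an isomorphism. Let $\alpha_k$ be the non-zero element. The maps described in (a) are non-zero and have the right bidegree.

Both sides of (b) lie in the group $\BN^{h,j-1}(L_{n-1}\sqcup U)$, which is isomorphic to $\F_2$ for the same reason. The right-hand side is $\alpha_k\otimes1\ne0$. The left-hand side is the image of $\alpha_k$ under the saddle, which is non-zero by Theorem~\ref{thm:ren}(c).
\end{proof}

\section{Two-stranded torus knots and odd twists}\label{sec:heart}

\subsection{Stabilisation on four strands}
The argument of this subsection follows the stabilisation of infinite twists due to Rozansky \cite{Ro}, in the form used in \cite{MMSW}. That paper excludes characteristic two, and we need an explicit range, so we give the details.

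Write $F=F_2$. Call a crossingless tangle \emph{split} if no strand runs from its top to its bottom. Let $\mathcal S_d$ be the class of complexes on four strands that are homotopy equivalent to iterated extensions of the following: split tangles in any homological degree, and arbitrary crossingless tangles in homological degrees at most $d$.

\begin{lemma}\label{lem:degrees}
The complex $F$ is homotopy equivalent to one in non-positive homological degrees. For every crossingless tangle $u$ on four strands and every $N\ge0$, we have $F^Nu\in\mathcal S_{2-2N}$.
\end{lemma}

\begin{proof}
If $u$ is split, then $F^Nu\simeq u$. If $u$ has two through-strands, write $u=u_1u_2$, where $u_1$ is a cup. Then $F^Nu\simeq u_1F_1^Nu_2$. By \eqref{eq:twists}, this complex lies in non-positive degrees and belongs to $\mathcal S_{-2N}$.

It follows that the closure of $Fu$ has no homology in positive degrees if $u\neq\one$. The same holds for $u=\one$, by Theorem~\ref{thm:ren}(a) and duality. Thus $\Hom(u,F)$ vanishes in positive homological degrees for all $u$.

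Pass to a minimal complex for $F$, by delooping and Gaussian elimination. The inclusion of a summand of its top term is not null-homotopic. So this complex lies in non-positive degrees.

The tangle $\one$ occurs in it only in degree $-8$, because the same is true of the cube of resolutions. Hence $F^N=F^{N-1}F$ is an iterated extension of $F^{N-1}$, shifted down by $8$, and of complexes $F^{N-1}u$ with $u\ne\one$, shifted by non-positive amounts. The latter are in $\mathcal S_{2-2N}$. So is the former, by induction on $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twostrand}]
Let $J_N=W^-_{4N}(T_{2,2N+1})$. By Theorem~\ref{thm:LZ}(c), we must show that $s_2(J_N)=0$ for $N\ge4$. This holds for $N=4$ by Theorem~\ref{thm:LZ}(d).

The closure of $F^N$ followed by the double of one positive crossing is the double of $T_{2,2N+1}$ with framing $4N+1$. So $J_N$ is the closure of $F^NM$, where the tangle $M$ consists of the doubled crossing, one left-handed full twist on a pair of strands, and a negative clasp. These three pieces contain two, two and zero positive crossings, respectively. Thus the complex $M$ lies in homological degrees at most $4$, and Lemma~\ref{lem:degrees} gives $F^NM\in\mathcal S_{6-2N}$.

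Let $Z$ be the cone of the map $F\alpha_0\colon F\to\one$, which has bidegree $(0,0)$. Up to homotopy, $Z$ lies in non-positive degrees. By Lemma~\ref{lem:eigen}, $\alpha_0u$ is a homotopy equivalence for split $u$, and so $Zu\simeq0$. Consequently, the closure of $ZF^NM$ has homology only in degrees at most $6-2N$.

For $N\ge4$ this number is negative, so the map $\BN^{0}(J_{N+1})\to\BN^{0}(J_N)$ is surjective. It preserves the quantum degree, and both modules have rank two. It therefore induces a graded isomorphism modulo torsion. Hence $s_2(J_{N+1})=s_2(J_N)$.
\end{proof}

\subsection{Capping off pairs of strands}
Let $D(K,f)$ be the two-component link formed by $K$ and its $f$-framed push-off, oriented oppositely. We call this orientation and its reverse \emph{antiparallel}. Say that $(K,f)$ is \emph{admissible} if $\BN^{0,2}(D(K,f))$ contains a class that has a non-zero coefficient at an antiparallel Lee class.

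\begin{lemma}\label{lem:admissible}
If $f<\theta_2(K)$, then $(K,f)$ is admissible. If $(K,f)$ is admissible, then $f\le\theta_2(K)$.
\end{lemma}

\begin{proof}
An oriented saddle at the clasp relates $W^\pm_f(K)$ and $D(K,f)$. If $f<\theta_2(K)$, then $\BN^{0,3}(W^+_f(K))$ contains a non-torsion class, and its image shows that $(K,f)$ is admissible. Conversely, a class as in the definition maps to a non-torsion class in $\BN^{0,1}(W^-_f(K))$. Then $s_2(W^-_f(K))\ge0$, and Theorem~\ref{thm:LZ}(c) applies.
\end{proof}

Fix $n\ge1$, and group $2n$ strands into $n$ adjacent pairs. For a complex $T$ on these strands, let $\langle T\rangle$ be the complex obtained by capping off each pair, at the top and at the bottom. Dots on the caps make it a complex of bimodules over $B=A^{\otimes n}$, and we normalise gradings so that $\langle\one\rangle=B$. Capping off chain maps defines
\[
\lambda\colon\Hom(\one,T)\longrightarrow\Ext(B,\langle T\rangle),
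\]
where $\Ext$ denotes morphisms in the derived category of $B$-bimodules over $R$.

Write $X_i$ and $X_i'$ for the two actions of the $i$-th dot. The bimodule $B$ has a free resolution given by the tensor product, over $i$, of the periodic complexes
\begin{equation}\label{eq:resolution}
\cdots\xrightarrow{X_i+X_i'}A\otimes A\xrightarrow{X_i+X_i'+H}A\otimes A\xrightarrow{X_i+X_i'}A\otimes A.
\end{equation}
The periodicity of the $i$-th factor defines a class $\chi_i\in\Ext(B,B)$ of bidegree $(2,4)$.

Call $M$ a \emph{doubled knot tangle} if it is the double, with some framing, of an $n$-stranded tangle whose closure is a knot. Then $\widehat M=D(K,f)$ for some $K$ and $f$.

\begin{lemma}\label{lem:ext}
Let $M$ be a doubled knot tangle.
\begin{enumerate}
\item[(a)] $\Ext^0(B,\langle M\rangle)$ is a free $A$-module on a generator $\psi$ of quantum degree $2-2n$. The classes $\chi_1\psi,\dots,\chi_n\psi$ are non-zero and equal to one another.
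\item[(b)] A class $z\in\Hom(\one,M)$ of homological degree zero has a non-zero coefficient at an antiparallel Lee class if and only if $\lambda(z)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Capping off $M$ gives an unlink with one component for each arc of the underlying tangle. So $\langle M\rangle$ is quasi-isomorphic to its homology $C=A^{\otimes n}$, with one variable $Y_a$ for each arc $a$. Each strand of $M$ passes through an even number of crossings. Hence a dot on a cap acts as the variable of the arc that ends there.

Let $X_i$ act as $Y_{a(i)}$ and $X_i'$ as $Y_{b(i)}$. The closure of the underlying tangle is a knot, so the edges $\{a(i),b(i)\}$ form a single cycle through all the arcs.

We compute $\Ext$ from \eqref{eq:resolution}, one factor at a time. For distinct variables $Y_a$ and $Y_b$, the complex
\[
C\xrightarrow{Y_a+Y_b}C\xrightarrow{Y_a+Y_b+H}C\xrightarrow{Y_a+Y_b}\cdots
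\]
has homology only at its first term. That homology is $(Y_a+Y_b+H)C$, a copy of $C/(Y_a+Y_b)$ lowered by two in quantum degree. After treating all factors but the $i$-th, we are left with a copy of $A$, generated by an element $\psi$ of quantum degree $2-2n$. The last factor then gives
\[
A\xrightarrow{\ 0\ }A\xrightarrow{\ H\ }A\xrightarrow{\ 0\ }A\xrightarrow{\ H\ }\cdots.
\]
So $\Ext^0=A\psi$ and $\Ext^2=(A/H)\chi_i\psi$. In particular, $\chi_i\psi$ is the only non-zero element of its bidegree. This holds for every $i$.

(b) The class $\lambda(z)$ is a bimodule map $B\to C$, and is determined by its value at $1$. That value is the image of $z$ under the $n$ saddles that join the two strands of each pair. These form a connected cobordism, over which exactly the antiparallel orientations extend. As $C$ is torsion-free, the claim follows.
\end{proof}

Let $G$ be the right-handed full twist on the first pair of strands. Let $\beta\colon\one\to G^{-1}$ be the inclusion of the term $\one$ in \eqref{eq:twists}. For $T=F_n^{-1}$ and for $T=G^{-1}$, we have $\langle T\rangle\simeq B$, as in the proof above. So $\lambda(\alpha_1)$ and $\lambda(\beta)$ may be viewed as elements of $\Ext(B,B)$.

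For any complex $M$, saddles give a map
\[
\langle T\rangle\otimes^L_B\langle M\rangle\to\langle TM\rangle
\]
that is natural in $T$. It is a quasi-isomorphism for $T=\one$. It is also one for $T=F_n^{-1}$ and $T=G^{-1}$, since these twists can be undone once their top ends are capped off. Therefore
\begin{equation}\label{eq:mult}
\lambda(yz)=\lambda(y)\,\lambda(z)\qquad\text{for }y\in\{\alpha_1,\beta\}\text{ and }z\in\Hom(\one,M).
\end{equation}

\begin{lemma}\label{lem:sum}
We have $\lambda(\alpha_1)=\chi_1+\dots+\chi_n$.
\end{lemma}

\begin{proof}
Compute $\Ext(B,B)$ from \eqref{eq:resolution}. The cochains of bidegree $(2,4)$ are spanned by the $\chi_i$ and by the products $\xi_i\xi_j$ with $i<j$, where $\xi_i$ is the generator of the $i$-th factor in homological degree one. The coboundaries $H(\chi_i\xi_j+\xi_i\chi_j)$ of these products are linearly independent. So $\lambda(\alpha_1)=\sum c_i\chi_i$ with $c_i\in\F_2$.

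Suppose first that $n=1$. By \eqref{eq:twists}, the cone of $\lambda(\alpha_1)$ is a finite complex of free bimodules. If $\lambda(\alpha_1)$ were zero, $A$ would be a direct summand of this complex in the derived category. This is impossible, because all powers of $\chi_1$ are non-zero. So $c_1=1$.

For general $n$, restrict to bimodules over the $i$-th copy of $A$. This kills $\chi_j$ for $j\ne i$. Apply Lemma~\ref{lem:eigen}(b) to the bottom caps of all pairs but the $i$-th. It shows that the restriction of $\lambda(\alpha_1)$ is the class for $n=1$, tensored with the identity of $A^{\otimes(n-1)}$. This is non-zero, so $c_i=1$.
\end{proof}

\subsection{The twist inequality}

\begin{lemma}\label{lem:odd}
Let $J$ arise from $K$ by a right-handed $h$-homologous twist, with $h$ odd. If $(J,f+h^2)$ is admissible, then so is $(K,f+1)$.
\end{lemma}

\begin{proof}
Let the twisting disc meet $K$ in $n$ points, so that $n$ is odd. Cutting $D(K,f)$ along the disc gives a doubled knot tangle $M$. The tangles $F_nM$ and $GM$ are doubled knot tangles too, with closures $D(J,f+h^2)$ and $D(K,f+1)$, respectively.

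By hypothesis and Lemma~\ref{lem:ext}(b), there is a class $z\in\Hom(\one,F_nM)$ of bidegree $(0,2-2n)$ with $\lambda(z)\neq0$. By Lemma~\ref{lem:ext}(a), $\lambda(z)=\psi$. Consider the class $\alpha_1z\in\Hom(\one,M)$, of bidegree $(2,6-2n)$. From \eqref{eq:mult}, Lemma~\ref{lem:sum} and Lemma~\ref{lem:ext}(a), we obtain
\[
\lambda(\alpha_1z)=(\chi_1+\dots+\chi_n)\psi=n\,\chi_1\psi\ne0.
\]

We now divide this class by $\beta$. The quotient of $G^{-1}$ by the image of $\beta$ is the complex $[E\to E]$ on the first pair, in homological degrees $0$ and $1$. The closure of $EGM$ is an unknot, so its homology lies in degree zero. Hence the closure of $[EGM\to EGM]$ has no homology in degree two. By the long exact sequence, the map
\[
\beta\colon\Hom(\one,GM)\to\Hom(\one,G^{-1}GM)=\Hom(\one,M)
\]
is onto in homological degree two.

So $\alpha_1z=\beta z'$ for some $z'\in\Hom(\one,GM)$ of bidegree $(0,2-2n)$. By \eqref{eq:mult}, $\lambda(z')\ne0$. Lemma~\ref{lem:ext}(b) shows that $(K,f+1)$ is admissible.
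\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
For any $h$, the knot $W^+_{t+h^2}(J)$ arises from $W^+_t(K)$ by a right-handed $0$-homologous twist. Taking $t=\theta_2(K)$ in Theorem~\ref{thm:adj} gives $\theta_2(J)\le\theta_2(K)+h^2$, as in \cite[Section~4.4]{LZ}. This is the claim for even $h$.

Let $h$ be odd. The knot $J\#J$ arises from $K\#K$ by two right-handed $h$-homologous twists. By Lemma~\ref{lem:admissible} and additivity of $\theta_2$, the pair $(J\#J,\,2\theta_2(J)-1)$ is admissible. Two applications of Lemma~\ref{lem:odd} show that
\[
\bigl(K\#K,\ 2\theta_2(J)-1-2(h^2-1)\bigr)
\]
is admissible. By Lemma~\ref{lem:admissible} again, $2\theta_2(J)-1-2(h^2-1)\le2\theta_2(K)$. Since $\theta_2$ takes integer values, $\theta_2(J)\le\theta_2(K)+h^2-1$.
\end{proof}

\end{document}
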